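\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newcommand\G{\mathcal G}
\renewcommand\S{\mathcal S}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Groups that avoid 2413 are the solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation group avoids the pattern $\tau$ if each of its elements does. We prove that a finite group is isomorphic to a 2413-avoiding group if and only if it is solvable. We also show that the groups avoiding a separable pattern embed in products of iterated wreath products of bounded height. From this we determine the patterns that can be avoided by every solvable group, and those that can be avoided by every abelian group.
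\end{abstract}

\section{Introduction}\label{sec:intro}

B\'ona and Smith \cite{BS} began the study of how pattern avoidance behaves under taking powers. They call a permutation $\pi$ strongly $\tau$-avoiding when neither $\pi$ nor $\pi^2$ contains $\tau$. Archer and Graves \cite{AG} count these permutations for $\tau=132$, and their count rests on a rigidity result: if the largest entry lies in a cycle of length at least 4, then $\pi$ agrees with a cyclic rotation outside of two blocks. This suggests asking how much algebraic structure pattern avoidance forces in general.

Burcroff and Defant \cite{BD} give this problem a precise form by passing from squares to all powers, and then to whole groups. Say that a subgroup of $\S_n$ \emph{avoids} $\tau$ if all of its elements do, and let $\G(\tau)$ be the class of groups isomorphic to a $\tau$-avoiding subgroup of some $\S_n$. The degree, the action and the order of the points can all be chosen freely, so the difficulty lies in showing that a group is \emph{not} in $\G(\tau)$. They prove that $\G(231)$ consists of the elementary abelian 2-groups. They also prove the following for $\tau$ of length $k\geq2$ \cite[Theorem 1.5 and Corollary 1.1]{BD}.
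\begin{itemize}
\item[(B1)] If $\tau$ is not $12\cdots k$, $23\cdots k1$ or $k12\cdots(k-1)$, then $\G(\tau)$ contains every finite cyclic group.
\item[(B2)] If in addition $\tau$ is not sum decomposable, then $\G(\tau)$ contains every finite abelian group.
\end{itemize}
Among the problems they pose about $\G(\tau)$ is this one.

\begin{question}[{\cite[Question 7.3]{BD}}]\label{ques}
For a given pattern $\tau$, which abelian groups belong to $\G(\tau)$?
\end{question}

Other connections between patterns and groups are studied in \cite{AB,BCS,LP}. The work closest to ours concerns twin-width. Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} consider orders on a group for which all translations avoid one pattern, and they show that solvable groups have such orders. Kontogeorgiou and Miraftab \cite{KM} use quasirandomness to show that the associated parameter, uniform twin-width, is unbounded on finite groups, so that no single pattern serves for all of them. Quasirandomness measures the least dimension of a nontrivial representation. It does not distinguish among solvable groups, and it is weak for a group as small as $A_5$.

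Our main result is that solvability is itself a pattern avoidance property.

\begin{theorem}\label{thm:main}
The class $\G(2413)=\G(3142)$ is exactly the class of finite solvable groups.
\end{theorem}

A pattern that contains neither 2413 nor 3142 is called \emph{separable}. For these patterns we describe $\G(\tau)$ up to the values of two constants. An \emph{$(m,d)$-tower} is an iterated wreath product of $d$ groups, each of which is a cyclic group acting regularly or a symmetric group of degree at most $m$.

\begin{theorem}\label{thm:sep}
For every separable pattern $\tau$ there are $m$ and $d$ such that each group in $\G(\tau)$ embeds in a direct product of $(m,d)$-towers. Conversely, for all $m$ and $d$ there is a separable pattern $\tau$ such that $\G(\tau)$ contains every subgroup of a finite direct product of $(m,d)$-towers.
\end{theorem}

These results lead to the classification in Table~\ref{tab}. Call $\tau$ \emph{almost increasing} if it is obtained from the identity by moving at most one entry to a new position.

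\begin{theorem}\label{thm:class}
Let $\tau$ be a pattern of length $k\geq 2$.
\begin{enumerate}
\item[(a)] $\G(\tau)$ contains every finite solvable group if and only if $\tau$ is not separable. If $\tau$ is separable, then the groups in $\G(\tau)$ satisfy a common nontrivial law, and the solvable ones have bounded derived length.
\item[(b)] $\G(\tau)$ contains every finite abelian group if and only if $\tau$ is not almost increasing. If $\tau$ is almost increasing, then there is an $N\geq 1$ such that, for every abelian $A\in\G(\tau)$, the subgroup of $N$th powers in $A$ is generated by at most $N$ elements.
\item[(c)] $\G(\tau)$ contains every finite cyclic group if and only if $\tau$ is not $12\cdots k$, $23\cdots k1$ or $k12\cdots(k-1)$. For these patterns, the groups in $\G(\tau)$ have bounded exponent.
\end{enumerate}
\end{theorem}

Part (b) answers Question~\ref{ques} exactly for every pattern that is not almost increasing; for the remaining patterns it gives a restriction rather than a list. Part (c) shows that the exceptions in (B1) are all necessary.

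\begin{table}[ht]
\centering
\begin{tabular}{l|c||c|c|c}
$\tau$ & example & all cyclic & all abelian & all solvable\\ \hline\hline
$12\cdots k$, $23\cdots k1$, $k12\cdots(k-1)$ & 231 & no & no & no\\
other almost increasing patterns & 132 & yes & no & no\\
other separable patterns & 2143 & yes & yes & no\\
all other patterns & 2413 & yes & yes & yes
\end{tabular}
\caption{The families of finite groups that are contained in $\G(\tau)$.}\label{tab}
\end{table}

Section~\ref{sec:towers} contains the constructions, which give the easier half of Theorems~\ref{thm:main} and~\ref{thm:sep}. In Section~\ref{sec:2413}, we prove Theorem~\ref{thm:main} by showing that elements of prime order $p\geq5$ rotate their orbits, and that in a minimal counterexample these rotations fit together into a homomorphism to $\Z_p$. In Section~\ref{sec:sep}, we prove Theorem~\ref{thm:sep} by finding the pattern in a random group element. Theorem~\ref{thm:class} is proved in Section~\ref{sec:abelian}. None of the proofs uses the classification of finite simple groups.

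\subsection{Definitions and notation}

We write $[a,b]$ for an interval of integers, $[n]=[1,n]$, and $\iota_n$ for the identity of $\S_n$. Permutations are composed from right to left. For $Z\subseteq[n]$, let $g|_Z$ be the pattern formed by the values $g(z)$ as $z$ runs through $Z$ in increasing order. Thus $g$ \emph{contains} $\tau$ if $g|_Z=\tau$ for some $Z$. If a group avoids $\tau$, then so does the group induced by any subgroup on any of its orbits, once the orbit is relabeled in increasing order.

The \emph{hull} of $P=\{a_1<\cdots<a_p\}$ is $[a_1,a_p]$. A permutation \emph{rotates $P$ by $t$} if it sends each $a_i$ to $a_{i+t}$, with indices read modulo $p$. A \emph{prefix} of $[n]$ is a set $[1,t]$ with $1\leq t<n$, and a \emph{suffix} is the complement of a prefix.

The \emph{inflation} $\theta[\gamma_1,\ldots,\gamma_s]$ is obtained by replacing the $i$th entry of $\theta\in\S_s$ with a block of consecutive values having pattern $\gamma_i$. We write $\sigma\oplus\sigma'=12[\sigma,\sigma']$ and $\sigma\ominus\sigma'=21[\sigma,\sigma']$. A permutation is \emph{sum decomposable} if it maps some prefix onto itself, and \emph{skew decomposable} if it maps some prefix onto a suffix.

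The separable permutations are exactly those built from $1$ using $\oplus$ and $\ominus$ \cite{BBL}. They are therefore closed under inflation and complement, and by induction each one of length at least 2 has two adjacent entries with consecutive values. Since 3142 is the inverse of 2413, a group avoids either pattern if and only if all of its elements are separable.

\section{Towers in $\G(\tau)$}\label{sec:towers}

We realize towers as groups of permutations in the following way. The $(m,0)$-tower is $\S_1$. An $(m,d)$-tower is the group of all $\theta[\gamma_1,\ldots,\gamma_s]$, where the $\gamma_i$ range over a fixed $(m,d-1)$-tower, and $\theta$ ranges either over the rotations of $[s]$ for some fixed $s\geq1$, or over $\S_s$ for some fixed $s\leq m$.

An \emph{$m$-chain of length $d$} is a sequence of finite groups $H_0\geq H_1\geq\cdots\geq H_d$ in which each $H_i$ either has index at most $m$ in $H_{i-1}$ or is normal in $H_{i-1}$ with cyclic quotient. Repeated terms are allowed. The next lemma is the usual wreath product embedding together with the lexicographic order, which is also the idea behind the treatment of group extensions in \cite{BGTT}.

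\begin{lemma}\label{lem:chain}
If $G=H_0\geq\cdots\geq H_d$ is an $m$-chain, then the left cosets of $H_d$ can be ordered so that the permutations induced by $G$ lie in an $(m,d)$-tower.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. By induction, order $H_1/H_d$ so that $H_1$ acts through an $(m,d-1)$-tower. Choose representatives $t_1,\ldots,t_s$ for the left cosets of $H_1$ in $G$; if $G/H_1$ is cyclic, take $t_i=t^{i-1}$ for a generator $tH_1$. Order the cosets $t_ihH_d$, where $h\in H_1$, first by $i$ and then by $hH_d$. For $g\in G$, write $gt_i=t_{\theta(i)}h_i$ with $h_i\in H_1$. Then $g$ acts as $\theta[\gamma_1,\ldots,\gamma_s]$, where $\gamma_i$ is the permutation induced by $h_i$. In the cyclic case $\theta$ is a rotation, and otherwise $s\leq m$.
\end{proof}

\begin{proposition}\label{prop:solvable}
Every finite solvable group is isomorphic to a group of separable permutations.
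\end{proposition}

\begin{proof}
Such a group has a 1-chain ending in the trivial group, so it embeds in a $(1,d)$-tower for some $d$. Rotations are separable, and hence so are all elements of this tower.
\end{proof}

\begin{proposition}\label{prop:towers}
For all $m$ and $d$ there is a separable $\tau$ such that every subgroup of a finite direct product of $(m,d)$-towers lies in $\G(\tau)$.
\end{proposition}

\begin{proof}
If $\theta$ avoids $\alpha$ and every $\gamma_i$ avoids $\beta$, then $\theta[\gamma_1,\ldots,\gamma_s]$ avoids $\alpha[\beta,\ldots,\beta]$. Indeed, in an occurrence no copy of $\beta$ could lie within one block. The last entries of the copies would then lie in distinct blocks and give an occurrence of $\alpha$ in $\theta$.

Let $\alpha$ be the decreasing pattern of length $\max(m+1,3)$, which is avoided by all rotations and all permutations of length at most $m$. Put $\sigma_0=21$ and $\sigma_{j+1}=\alpha[\sigma_j,\ldots,\sigma_j]$. By induction, $(m,j)$-towers avoid $\sigma_j$. A direct product of $(m,d)$-towers acts by direct sums, which are inflations of an identity permutation, so it avoids $\tau=\sigma_{d+1}$.
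\end{proof}

\section{$\G(2413)$}\label{sec:2413}

Throughout this section, $G\leq\S_n$ is a group of separable permutations and $p\geq5$ is a prime dividing $|G|$. A \emph{polygon} is an orbit of size $p$ of an element of $G$ of order $p$. We first study one or two orbits at a time, and then use transitivity to compare all the polygons.

\subsection{Polygons}

\begin{lemma}\label{lem:rotation}
An element $g\in G$ of order $p$ rotates each of its orbits.
\end{lemma}

\begin{proof}
Restrict to an orbit of size $p$ and relabel it as $[p]$. Let $g_i$ be the power of $g$ with $g_i(1)=i$. For $i\geq2$, the $p$-cycle $g_i$ is not sum decomposable, so it maps a prefix $[1,s_i]$ onto a suffix. If $s_i=s_j$, then $g_j^{-1}g_i$ preserves a prefix, and so $i=j$. Hence $s_2,\ldots,s_p$ is a rearrangement of $1,\ldots,p-1$.

Now $i=g_i(1)\geq p+1-s_i$, and both sides run through $[2,p]$, so equality holds. For $2\leq i\leq p-1$ it follows that $s_i\geq2$ and $g_i([1,s_i])=[i,p]$, whence $g_i(2)>i$. This last inequality also holds for $i=1$. The values $g_i(2)$ are distinct, so working down from $i=p-1$ gives $g_i(2)=i+1$. Therefore
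\[g_2(i)=g_2g_i(1)=g_ig_2(1)=g_i(2)=i+1\qquad(1\leq i\leq p-1).\]
Thus $g_2$ is a rotation, and $g$ is one of its powers.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $g\in G$ have order $p$, let $P$ be an orbit of $g$ of size $p$, and let $h\in G$. Then $hP$ is a polygon. If $P$ and $hP$ are both indexed in increasing order, then $h$ acts on the indices as $i\mapsto\pm i+c\pmod p$. In particular, some element of $h\langle g\rangle$ is monotone on $P$.
\end{lemma}

\begin{proof}
The set $hP$ is an orbit of $hgh^{-1}$. By Lemma~\ref{lem:rotation}, $g$ rotates $P$ by some $r\neq 0$ and $hgh^{-1}$ rotates $hP$ by some $r'\neq0$. The map $\theta$ induced on the indices satisfies $\theta(i+r)=\theta(i)+r'$, so $\theta(i)=(r'/r)i+c$ modulo $p$. Since $\theta=h|_P$ is separable, two adjacent entries of $\theta$ have consecutive values, and so $r'/r=\pm1$. Multiplying $h$ on the right by powers of $g$ gives every value of $c$.
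\end{proof}

For a polygon $P$ and a point $y\notin P$, the \emph{rank} $\rho_P(y)$ is the number of points of $P$ less than $y$. If $h\in G$ is monotone on $P$, we put
\[
\rho_P^h(y)=\begin{cases}\rho_{hP}(hy)&\text{if $h$ is increasing on $P$,}\\ p-\rho_{hP}(hy)&\text{if $h$ is decreasing on $P$.}\end{cases}
\]
When $h$ is the identity, $\rho_P^h=\rho_P$.

\begin{lemma}\label{lem:rank}
Suppose $g\in G$ has order $p$ and rotates the polygon $P$ by $1$, and $h\in G$ is monotone on $P$. Let $y\notin P$ have rank $k=\rho_P(y)\in[1,p-1]$, and let $t\in[1,p-1]$. Then
\[
\rho_P^h(g^ty)\geq t\quad\text{if }k+t<p,\qquad\qquad \rho_P^h(g^ty)\leq t\quad\text{if }k+t>p.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be $hg^t$ if $h$ is increasing on $P$, and the complement of $hg^t$ otherwise. Then $\pi$ is separable. Write $P=\{a_1<\cdots<a_p\}$ and $\pi P=\{a'_1<\cdots<a'_p\}$. We have $\pi(a_i)=a'_{i+t}$, and exactly $k':=\rho_P^h(g^ty)$ points of $\pi P$ are less than $\pi(y)$.

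If $k+t<p$ and $k'<t$, then the positions $a_k<y<a_{k+1}<a_p$ carry the values
\[a'_{k+t},\quad \pi(y),\quad a'_{k+t+1},\quad a'_t.\]
If $k+t>p$ and $k'>t$, then the positions $a_1<a_k<y<a_{k+1}$ carry the values
\[a'_{t+1},\quad a'_{k+t-p},\quad \pi(y),\quad a'_{k+t+1-p}.\]
In both cases these values form a 3142 pattern, which is impossible.
\end{proof}

Our first application is that $G$ cannot pull two overlapping orbits apart.

\begin{lemma}\label{lem:overlap}
Let $P$ and $Q$ be distinct orbits of an element $g\in G$ of order $p$, and let $h\in G$. If the hulls of $P$ and $Q$ meet, then so do the hulls of $hP$ and $hQ$.
\end{lemma}

\begin{proof}
Suppose that $hP$ and $hQ$ have disjoint hulls. We claim the following.
\begin{quote}
If $Q$ has a point in the hull of $P$, then at least $p-3$ points of $Q$ lie outside the hull of $P$, and at least $p-1$ points of $P$ lie in the hull of $Q$.
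\end{quote}
Under this hypothesis $P$ is a polygon $\{a_1<\cdots<a_p\}$. We may replace $g$ by a power that rotates $P$ by 1, and $h$ by an element of $h\langle g\rangle$ that is monotone on $P$; this does not change $hP$ or $hQ$. On $Q$, the function $\rho_P^h$ is then identically $0$ or identically $p$.

Suppose it is $0$. Lemma~\ref{lem:rank} with $t=1$ shows that $\rho_P$ takes only the values $0$, $p-1$ and $p$ on $Q$. So the given point $y\in Q$ in the hull of $P$ has rank $p-1$. Applying the lemma with the identity in place of $h$ gives $\rho_P(g^ty)\leq t$, and hence $\rho_P(g^ty)=0$, for $2\leq t\leq p-2$. Thus $y$ is not fixed by $g$, these $p-3$ points are distinct, and $a_1,\ldots,a_{p-1}$ lie between $g^2y$ and $y$.

Suppose it is $p$. Now the lemma with $t=p-1$ shows that $\rho_P$ takes only the values $0$, $1$ and $p$ on $Q$, so $y$ has rank 1. For $2\leq t\leq p-2$ we get $\rho_P(g^ty)\geq t$, and hence $\rho_P(g^ty)=p$. Again these points are distinct, and $a_2,\ldots,a_p$ lie between $y$ and $g^2y$. This proves the claim.

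Since the hulls of $P$ and $Q$ meet, we may assume that $Q$ has a point in the hull of $P$. By the claim, at least $p-1$ points of $P$ lie in the hull of $Q$. By the claim with $P$ and $Q$ exchanged, at least $p-3\geq2$ points of $P$ lie outside it, a contradiction.
\end{proof}

\subsection{Transitive groups}

A set $I\subseteq[n]$ is a \emph{common interval} of $G$ if $hI$ is an interval for every $h\in G$. We call $G$ \emph{tight} if it is transitive and has no common interval $I$ with $1<|I|<n$. We will see that a minimal counterexample to Theorem~\ref{thm:main} is tight.

\begin{corollary}\label{cor:indec}
If $G$ is tight, then no element of order $p$ is sum decomposable.
\end{corollary}

\begin{proof}
Let $g$ have order $p$, and form a graph on its orbits by joining two orbits when their hulls meet. The union of the orbits in a connected component equals the union of their hulls, so it is an interval. Apply Lemma~\ref{lem:overlap} to $g$ and $h$, and also to $hgh^{-1}$ and $h^{-1}$. This shows that each $h\in G$ induces an isomorphism from the graph of $g$ to the graph of $hgh^{-1}$, so the components give common intervals. A component containing a polygon must therefore cover $[n]$. Thus the graph is connected, and $g$ preserves no prefix.
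\end{proof}

\begin{lemma}\label{lem:ends}
Suppose $G$ is transitive and $g\in G$ has order $p$. If $P$ and $Q$ are distinct orbits of $g$ and $|P|=p$, then some $y\in Q$ has $\rho_P(y)\notin[2,p-2]$.
\end{lemma}

\begin{proof}
Assume that $g$ rotates $P$ by 1. Choose $h\in G$ with $1\in hQ$. Replacing $h$ within $h\langle g\rangle$, we may assume it is monotone on $P$. Then $z=h^{-1}(1)\in Q$ has $\rho_P^h(z)\in\{0,p\}$. Suppose all points of $Q$ had rank in $[2,p-2]$. Lemma~\ref{lem:rank} would give $\rho_P^h(z)\geq1$, by taking $y=g^{-1}z$ and $t=1$. It would also give $\rho_P^h(z)\leq p-1$, by taking $y=gz$ and $t=p-1$.
\end{proof}

For the rest of this section, let $u=(p-1)/2$.

\begin{proposition}\label{prop:sync}
Suppose $G$ is tight and $C\leq G$ has order $p$. Then every orbit of $C$ has size $p$, and some generator of $C$ rotates every orbit by $1$. Moreover, split $[n]$ into intervals $L<M<R$ of sizes $un/p$, $n/p$ and $un/p$. Then every orbit has $u$ points in $L$, one point in $M$, and $u$ points in $R$.
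\end{proposition}

\begin{proof}
By Corollary~\ref{cor:indec}, the orbit of $1$ is a polygon $P=\{a_1<\cdots<a_p\}$. Let $g$ be the generator of $C$ that rotates $P$ by 1. By the same corollary, for each $s\in[1,u]$ there is a prefix $T_s$ that $g^{-s}$ maps onto a suffix. Put $T_{p-s}=[n]\setminus g^{-s}T_s$. This is a prefix, and $g^{-(p-s)}$ maps it onto the suffix $[n]\setminus T_s$.

For every $s\in[1,p-1]$, the set $T_s$ contains $a_1=1$. It does not contain all of $P$, since no suffix contains $1$. The rotation of $P$ by $-s$ maps the initial segment $T_s\cap P$ onto a final segment, so
\[T_s\cap P=\{a_1,\ldots,a_s\}.\]
In particular $T_1\subset T_2\subset\cdots\subset T_{p-1}$.

Let $Q$ be another orbit and put $q_s=|T_s\cap Q|$. These numbers are nondecreasing in $s$, and $q_{p-s}=|Q|-q_s$. If $q_2=0$, then $Q\subseteq T_{p-2}\setminus T_2$, contrary to Lemma~\ref{lem:ends}. Hence $0<q_2\leq q_{p-2}<|Q|$, and so $|Q|=p$.

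Say $g$ rotates $Q$ by $r\in[1,p-1]$. For $s\in[2,p-2]$, the element $g^{-s}$ maps the first $q_s$ points of $Q$ onto the last $q_s$, so $q_s\equiv rs\pmod p$. Consecutive terms among $q_2,\ldots,q_{p-2}$ therefore differ by exactly $r$, and
\[(p-4)r=q_{p-2}-q_2=p-2q_2\leq p-2.\]
This forces $r=1$, unless $p=5$, $r=3$ and $q_2=1$.

In that remaining case, write $Q=\{b_1<\cdots<b_5\}$. Then $T_2\cap Q=\{b_1\}$ and $Q\setminus T_3=\{b_5\}$. Since $g^2$ rotates $Q$ by 1, we can apply Lemma~\ref{lem:rank} to $g^2$ and $Q$, with $h$ the identity.
\begin{itemize}
\item If $b_1<a_2$, then $\rho_Q(a_2)=1$. Taking $y=a_2$ and $t=2$ gives $\rho_Q(a_1)\geq2$, although $a_1<a_2$.
\item If $b_5>a_4$, then $\rho_Q(a_4)=4$. Taking $y=a_4$ and $t=3$ gives $\rho_Q(a_5)\leq3$, although $a_5>a_4$.
\end{itemize}
So $Q$ lies between $a_2$ and $a_4$, which again contradicts Lemma~\ref{lem:ends}.

Thus $r=1$, and $q_s=s$ for $s\in[2,p-2]$. This holds for every orbit, so $T_u=L$ and $T_{u+1}=L\cup M$, and the result follows.
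\end{proof}

\begin{example}
The assumption $p\geq5$ is needed. The alternating group $A_4\leq\S_4$ avoids the odd permutation 2413 and is tight, but its element $2314$ of order 3 is sum decomposable.

Overlapping orbits also need not alternate. The permutation
\[g=2\ 5\ 4\ 6\ 7\ 8\ 10\ 9\ 3\ 1=(1,2,5,7,10)(3,4,6,8,9)\]
and its square $5\ 7\ 6\ 8\ 10\ 9\ 1\ 3\ 4\ 2$ are separable, so $\langle g\rangle$ avoids 2413. One orbit contains both 1 and 2. Still, each orbit has two points in $[1,4]$, one in $[5,6]$, and two in $[7,10]$.
\end{example}

The intervals $L$, $M$ and $R$ do not depend on $C$, and this lets us compare different subgroups of order $p$. We use two standard facts about finite groups. A group of odd prime power order with no subgroup $\Z_p\times\Z_p$, where $p$ is that prime, is cyclic \cite[Chapter 6]{I}. If a group $H$ has abelian Sylow $p$-subgroups, then $p$ does not divide $|H'\cap Z(H)|$ \cite[Chapter 5]{I}.

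\begin{proposition}\label{prop:perfect}
If $G$ is tight, then $G$ is not perfect.
\end{proposition}

\begin{proof}
For a subgroup $C$ of order $p$, let $D_i(C)$ be the set consisting of the $i$th smallest point of each orbit of $C$, with $i$ read modulo $p$. We first show that $D_i(C)$ does not depend on $C$. This is true for $i=u+1$, since $D_{u+1}(C)=M$.

Fix an element $g$ of order $p$ that rotates all its orbits by 1, and let $f=g^{-u}$. Then $fL=R$ and $fM\subseteq L$. Let $P$ be an orbit of an arbitrary $C$, so that $fP$ is an orbit of $fCf^{-1}$. By Lemma~\ref{lem:dihedral} and Proposition~\ref{prop:sync}, $f$ acts on the indices by a map $i\mapsto\pm i+c$ that takes $[1,u]$ onto $[u+2,p]$. This map is $i\mapsto i-u$ or $i\mapsto p+1-i$. The second fixes $u+1$, which is impossible because $fM\cap M=\emptyset$. Hence
\[fD_i(C)=D_{i-u}(fCf^{-1})\qquad\text{for all $C$ and $i$.}\]
So if $D_i(C)$ is independent of $C$, then so is $D_{i-u}(C)$. Since $u$ generates $\Z_p$, all the sets $D_i=D_i(C)$ are independent of $C$.

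Let $N$ be the normal subgroup of $G$ generated by the elements of order $p$. Each of these elements permutes $D_1,\ldots,D_p$ by a nontrivial rotation. We thus have a homomorphism $N\to\Z_p$ whose kernel $K$ has no element of order $p$. It follows that $K$ is the set of elements of $N$ of order prime to $p$, so $K$ is normal in $G$. It also follows that $G$ has no subgroup $\Z_p\times\Z_p$, since such a subgroup would lie in $N$ and meet $K$ nontrivially. So the Sylow $p$-subgroups of $G$, and hence those of $H=G/K$, are cyclic.

Suppose $G$ is perfect. Then so is $H$. The normal subgroup $N/K\cong\Z_p$ has an abelian automorphism group, so it is central in $H$. Thus $p$ divides $|H'\cap Z(H)|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solvable groups lie in $\G(2413)$ by Proposition~\ref{prop:solvable}. For the converse, suppose $G\leq\S_n$ is a nonsolvable group of separable permutations. Choose it with $n$ as small as possible, and then with $|G|$ as small as possible. Then $G$ is perfect. It is also transitive, because it embeds in the product of the groups induced on its orbits.

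We claim that $G$ is tight. If not, let $I$ be a common interval of largest size with $1<|I|<n$. Suppose two distinct images of $I$ meet. Their union is a larger common interval, so it is $[n]$ and $|I|>n/2$. Then every image of $I$ contains $\lceil n/2\rceil$. This is impossible, since some element of $G$ sends a point outside $I$ to $\lceil n/2\rceil$.

The images of $I$ therefore partition $[n]$ into intervals. The permutation of these intervals induced by $h\in G$ is a pattern of $h$, so it is separable. The induced group is nontrivial and perfect, hence nonsolvable, and its degree is less than $n$. This contradiction proves the claim.

By Burnside's theorem, groups of order $2^a3^b$ are solvable, so some prime $p\geq5$ divides $|G|$. Proposition~\ref{prop:perfect} now shows that $G$ is not perfect, a contradiction.
\end{proof}

\section{$\G(\tau)$ for separable $\tau$}\label{sec:sep}

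In this section we show that if no short chain leads from a group to a subgroup with a fixed point, then a random element contains any given separable pattern. We use Jordan's theorem: a finite subgroup of $GL_D(\mathbb C)$ has an abelian normal subgroup of index at most a constant $J(D)$. The trace argument in the first lemma is modeled on Gowers's work on quasirandom groups \cite{Gow}, and the second lemma uses the energy increment method of Szemer\'edi's regularity lemma \cite{Sz}.

Let $K$ act transitively on a finite set $B$, with uniform probability measure $\mu$. Give the real functions on $B$ the inner product $\langle f,f'\rangle=\E_z f(z)f'(z)$. For $A\subseteq B$, let $f=1_A-\mu(A)$, so that $hf=1_{hA}-\mu(A)$ for $h\in K$. Define $\lambda(A)$ to be the largest eigenvalue of the positive semidefinite operator
\[T\varphi=\E_{h\in K}\,\langle\varphi,hf\rangle\, hf.\]
This operator commutes with $K$ and has trace $\|f\|^2\leq1$. Note that $\lambda(hA)=\lambda(A)$ for $h\in K$.

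\begin{lemma}\label{lem:mix}
\begin{enumerate}
\item[(a)] For $A,C\subseteq B$ and uniform $h\in K$, the random variable $\mu(hA\cap C)$ has mean $\mu(A)\mu(C)$ and variance at most $\lambda(A)\mu(C)$.
\item[(b)] For each $\delta\in(0,1)$ there are $m$ and $e$, depending only on $\delta$, with the following property. If $\lambda(A)>\delta$, then there is an $m$-chain of length $e$ from $K$ to a normal subgroup $N$ such that the density of $A$ in a uniformly chosen $N$-orbit on $B$ has variance greater than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the mean follows from transitivity, and the variance is $\langle T1_C,1_C\rangle\leq\lambda(A)\mu(C)$.

For (b), let $V$ be the eigenspace of $T$ for $\lambda(A)$. It is $K$-invariant, and $\dim V\leq D:=\lfloor1/\delta\rfloor$ because $\tr T\leq1$. Let $N$ be the kernel of the action of $K$ on $V$. Then $K/N$ has an abelian subgroup of index at most $J(D)$. This subgroup is diagonalizable over $\mathbb C$, so it embeds in a product of $D$ cyclic groups. Hence there is a $J(D)$-chain of length $D+1$ from $K$ to $N$.

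The $N$-orbits have equal sizes, and the variance in question is the squared norm of the projection of $f$ onto the functions constant on these orbits. These functions include $V$. Writing $\Pi$ for the orthogonal projection onto $V$, the variance is therefore at least
\[\|\Pi f\|^2=\E_h\|\Pi(hf)\|^2=\tr(\Pi T)=\lambda(A)\dim V>\delta.\qedhere\]
\end{proof}

A \emph{box} is a set $g_0K\times B$, where $g_0\in\S_n$, $K\leq\S_n$, and $B$ is an orbit of $K$. We call $K$ the group of the box. Given $A,A'\subseteq[n]$, the box is \emph{$\delta$-regular} if
\[\lambda(A\cap B)\leq\delta\qquad\text{and}\qquad\lambda(g_0^{-1}A'\cap B)\leq\delta\]
for the action of $K$ on $B$. This does not depend on the representative $g_0$.

\begin{lemma}\label{lem:reg}
For each $\delta\in(0,1)$ there are $m$ and $e$ such that the following holds for all $A,A'\subseteq[n]$. Every box $g_0K\times B$ can be partitioned into boxes whose groups are reached from $K$ by $m$-chains of length $e$, in such a way that the parts which are not $\delta$-regular make up a fraction at most $\delta$ of the box.
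\end{lemma}

\begin{proof}
Consider the functions $F(g,z)=1_A(z)$ and $F'(g,z)=1_{A'}(gz)$ on the box. Given a partition, replace each function by its average on each part, and let the \emph{energy} be the sum of the mean squares of the two resulting functions. The energy lies in $[0,2]$.

Suppose a part $g_1K_1\times B_1$ is not $\delta$-regular. Apply Lemma~\ref{lem:mix}(b) to a set that violates regularity, obtaining a normal subgroup $N$ of $K_1$. Split the part into the boxes $g_1hN\times B'$, where $h\in K_1$ and $B'$ is an $N$-orbit in $B_1$. These boxes have equal sizes. The average of $F$ on such a box is the density of $A$ in $B'$, and the average of $F'$ is the density of $g_1^{-1}A'$ in $hB'$.

For a uniformly chosen new box, both $B'$ and $hB'$ are uniformly distributed over the $N$-orbits in $B_1$. So one of the two averages has variance greater than $\delta$, and the energy rises by more than $\delta$ times the relative size of the part.

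Start with the trivial partition. As long as the irregular parts make up a fraction greater than $\delta$, split all of them. Each round raises the energy by more than $\delta^2$, so there are at most $2/\delta^2$ rounds. Concatenating the chains from these rounds gives the result.
\end{proof}

A box $g_0K\times B$ is \emph{$(m,d)$-deep} if no $m$-chain of length $d$ leads from $K$ to a subgroup that fixes a point of $B$. Such a box remains deep if $m$ or $d$ is decreased, and it has $|B|>m$ if $d\geq1$. If a box is $(m,d+e)$-deep, then any box inside it whose group is reached by an $m$-chain of length $e$ is $(m,d)$-deep.

For a box and sets $A,A'\subseteq[n]$, write $Z_g=B\cap A\cap g^{-1}A'$, and define
\[
\Phi_\tau(A,A')=\Pr\bigl(z\in Z_g\text{ and }g|_{Z_g}\text{ avoids }\tau\bigr)=\E_g\bigl[\mu(Z_g)\,1_{\{g|_{Z_g}\text{ avoids }\tau\}}\bigr],
\]
where $(g,z)$ is uniform in the box. Avoidance passes to subsets of $Z_g$. Hence, if a box is partitioned into boxes, its value of $\Phi_\tau$ is at most the weighted average of the values for the parts.

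\begin{proposition}\label{prop:deep}
For every separable $\tau$ and every $\e\in(0,1)$ there are $m$ and $d$ such that $\Phi_\tau(A,A')\leq\e$ for every $(m,d)$-deep box and all $A$ and $A'$.
\end{proposition}

\begin{proof}
We induct on the length of $\tau$. If $\tau=1$, then $\Phi_\tau=0$. Otherwise $\tau=\sigma\oplus\sigma'$ or $\tau=\sigma\ominus\sigma'$. Put $\eta=\e/25$ and $\delta=\eta^5$. By induction, there are $m_1\geq\eta^{-2}$ and $d_1\geq1$ such that $\Phi_\sigma$ and $\Phi_{\sigma'}$ are always at most $\eta^4$ on $(m_1,d_1)$-deep boxes.

It suffices to show that $\Phi_\tau(A,A')\leq24\eta$ on every box that is $(m_1,d_1)$-deep and $\delta$-regular. Indeed, if $m_2$ and $e$ are the constants of Lemma~\ref{lem:reg}, we then have $\Phi_\tau\leq24\eta+\delta\leq\e$ on every $(\max(m_1,m_2),d_1+e)$-deep box.

So let $g_0K\times B$ be deep and regular in this sense. We may assume that $A\subseteq B$ and $A'\subseteq g_0B$, and we also write $\mu$ for the uniform measure on $g_0B$. Since $\Phi_\tau\leq\mu(A)\mu(A')$, we may assume that $\mu(A),\mu(A')>\eta$. Let $\theta=\lceil\eta^2|B|\rceil/|B|$. As $|B|>\eta^{-2}$, we have $\eta^2\leq\theta\leq2\eta^2\leq\eta$.

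Let $C$ consist of the smallest $\theta|B|$ points of $A$. Let $C'$ consist of the largest $\theta|B|$ points of $A'$ if $\tau=\sigma\oplus\sigma'$, and the smallest $\theta|B|$ points of $A'$ if $\tau=\sigma\ominus\sigma'$. Put
\[Y_g=C\cap g^{-1}(A'\setminus C'),\qquad Y'_g=(A\setminus C)\cap g^{-1}C'.\]
By the choice of $C$ and $C'$, if $g|_{Y_g}$ contains $\sigma$ and $g|_{Y'_g}$ contains $\sigma'$, then $g|_{Z_g}$ contains $\tau$.

By Lemma~\ref{lem:mix}(a) and regularity, each of $\mu(C\cap g^{-1}A')$ and $\mu(A\cap g^{-1}C')$ has mean at least $\theta\eta$ and variance at most $\delta\theta$. By Chebyshev's inequality, each is less than $\theta\eta/2$ with probability at most $4\delta/(\theta\eta^2)\leq4\eta$. The variable $\mu(C\cap g^{-1}C')$ has mean $\theta^2$, so by Markov's inequality it exceeds $\theta\eta/4$ with probability at most $4\theta/\eta\leq8\eta$. Subtracting, we find that with probability at least $1-16\eta$,
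\[\mu(Y_g)\geq\eta^3/4\qquad\text{and}\qquad\mu(Y'_g)\geq\eta^3/4.\]

Since $\Phi_\sigma(C,A'\setminus C')\leq\eta^4$, the probability that $\mu(Y_g)\geq\eta^3/4$ and $g|_{Y_g}$ avoids $\sigma$ is at most $4\eta$. The same bound holds for $Y'_g$ and $\sigma'$. Hence $g|_{Z_g}$ avoids $\tau$ with probability at most $24\eta$, as required.
\end{proof}

\begin{corollary}\label{cor:chain}
For every separable $\tau$ there are $m$ and $d$ such that, whenever $G\leq\S_n$ avoids $\tau$ and $x\in[n]$, some $m$-chain of length $d$ leads from $G$ to a subgroup fixing $x$.
\end{corollary}

\begin{proof}
Take $m$ and $d$ from Proposition~\ref{prop:deep} with $\e=1/2$, and let $B$ be the orbit of $x$. The box $G\times B$ has $\Phi_\tau([n],[n])=1$, so it is not $(m,d)$-deep. This gives a chain for some point of $B$, and a conjugate chain works for $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
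Let $G\leq\S_n$ avoid the separable pattern $\tau$. For each $x\in[n]$, let $H_x$ be the last term of a chain given by Corollary~\ref{cor:chain}. By Lemma~\ref{lem:chain}, the action on $G/H_x$ is a homomorphism from $G$ to an $(m,d)$-tower, and its kernel fixes $x$. The product of these homomorphisms is injective. The converse is Proposition~\ref{prop:towers}.
\end{proof}

\section{Cyclic, abelian and solvable groups in $\G(\tau)$}\label{sec:abelian}

To prove Theorem~\ref{thm:class}, we need one more restriction and one more construction. The restriction applies in particular to the cycle lengths of a permutation all of whose powers avoid $23\cdots k1$.

\begin{proposition}\label{prop:orbits}
Let $k\geq2$. If $G\leq\S_n$ avoids $23\cdots k1$, or equivalently its inverse $k12\cdots(k-1)$, then every orbit of $G$ has at most $27(k-2)^3+6$ points.
\end{proposition}

\begin{proof}
Restricting to an orbit, suppose that $G$ is transitive and $n>27(k-2)^3+6$. Split $[n]$ into intervals $I_1<I_2<I_3$, each of size at least $(n-2)/3$. For independent uniform $g_1,g_2,g_3\in G$, the set $X=\bigcap_i g_i^{-1}I_i$ has expected size at least
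\[\frac{(n-2)^3}{27n^2}\geq\frac{n-6}{27}>(k-2)^3.\]
Fix a choice with $|X|>(k-2)^3$.

For $i<j$, partially order $X$ by letting $x$ precede $y$ when $g_ix<g_iy$ and $g_jx<g_jy$. Any two points of $X$ are comparable in at least one of these three orders, so they have different triples of heights. Hence one of the orders, say that for $i<j$, has a chain $X'$ with $k-1$ points.

Let $h=g_jg_i^{-1}$ and $t=\max I_i$. Then $h$ is increasing on $g_iX'\subseteq[1,t]$ and sends this set into $[t+1,n]$. Some $z>t$ must therefore have $h(z)\leq t$, and $h$ has the pattern $23\cdots k1$ on $g_iX'\cup\{z\}$.
\end{proof}

\begin{proposition}\label{prop:2143}
The class $\G(2143)$ contains every finite abelian group.
\end{proposition}

\begin{proof}
It is enough to show that if $H\leq\S_n$ avoids 2143, then $\Z_s\times H\in\G(2143)$ for every $s\geq2$. Let $v=\lfloor s/2\rfloor$. We act on $[s+n]$ by letting $H$ permute the block $[v+1,v+n]$ and letting $\Z_s$ rotate the other $s$ points. For $0\leq t\leq v$, the element $(t,h)$ acts as
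\[\bigl(\iota_{v-t}\oplus(\iota_t\ominus h)\oplus\iota_{s-v-t}\bigr)\ominus\iota_t,\]
where empty terms are omitted. The pattern 2143 is not skew decomposable, does not begin with 1, and does not end with 4. Any occurrence of it would thus lie inside $h$, so there is none. The remaining elements are inverses of these, and 2143 is its own inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) If $\tau$ is not separable, apply Proposition~\ref{prop:solvable}. If $\tau$ is separable, take $m$ and $d$ from Corollary~\ref{cor:chain} and let $e=m!$. Define group words by $w_0=x$ and $w_{j+1}=[w_j^e,\bar w_j^{\,e}]$, where $\bar w_j$ is a copy of $w_j$ in new variables. These words are nontrivial.

Let $G\leq\S_n$ avoid $\tau$ and let $G=H_0\geq\cdots\geq H_d$ be an $m$-chain. Each $H_{j+1}$ contains all $e$th powers in $H_j$ or all commutators in $H_j$. By induction, the values of $w_j$ on $G$ lie in $H_j$. By Corollary~\ref{cor:chain}, the values of $w_d$ fix every point, so $w_d=1$ is a law of $G$.

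If $G$ is solvable, then $H_{j+1}$ contains the $e$th derived subgroup of $H_j$, because $H_j$ acts on $H_j/H_{j+1}$ through a cyclic group or a group of order at most $e$. So $G$ has derived length at most $de$. Finite solvable groups have unbounded derived length, so they do not all lie in $\G(\tau)$.

(b) Suppose $\tau$ is not almost increasing, and write it as a direct sum of components that are not sum decomposable. If two components have length at least 2, then $\tau$ contains 2143 and Proposition~\ref{prop:2143} applies. Otherwise exactly one component has length $j\geq2$, and it is neither $23\cdots j1$ nor $j12\cdots(j-1)$. We then apply (B2) to that component.

Now suppose $\tau$ is almost increasing. If $\tau=\iota_k$, then the groups in $\G(\tau)$ embed in $\S_{k-1}$ and there is nothing to prove. Otherwise $\tau=\iota_b\oplus\kappa\oplus\iota_c$, where $b,c\geq0$ and $\kappa$ is $23\cdots j1$ or its inverse for some $j\geq 2$. Let $A\leq\S_n$ be abelian and avoid $\tau$, and let $A_0$ be the subgroup fixing the first $b$ and the last $c$ points. An occurrence of $\kappa$ in an element of $A_0$ uses none of these points, so it would extend to an occurrence of $\tau$. Thus $A_0$ avoids $\kappa$. By Proposition~\ref{prop:orbits}, its exponent divides a number $N_0$ depending only on $\tau$.

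Since $\tau$ is separable, Corollary~\ref{cor:chain} shows that the quotient of $A$ by any point stabilizer is generated by at most $dm$ elements. The abelian group $A/A_0$ embeds in a product of at most $b+c$ such quotients, so it is generated by at most $(b+c)dm$ elements. Let $N$ be a positive multiple of $N_0$ with $N\geq(b+c)dm$. The $N$th power map on $A$ factors through $A/A_0$, which gives the stated bound. In particular, $\Z_q^{N+1}\notin\G(\tau)$ for primes $q>N$.

(c) For the three exceptional patterns, orbits have bounded size, by Proposition~\ref{prop:orbits} or because $\iota_n$ contains $\iota_k$ for $n\geq k$. The exponent is therefore bounded. All other patterns are covered by (B1).
\end{proof}

\end{document}
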